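\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Het}{\mathrm{HetMMTC}}
\newcommand{\Scan}{\mathrm{Scan}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title{A Constant Factor Approximation for Min-Max Tree Cover\\ with Arbitrary Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Min-Max Tree Cover problem, the clients in an edge-weighted graph must be covered by trees, one for each vehicle of a fleet, so that the longest tree is as short as possible. Das, Jain and Kumar gave a constant factor approximation when all vehicles have the same hard capacity. They asked for an LP relaxation with constant integrality gap, noting that none was known even without capacities. We give the first constant factor approximation when every vehicle has its own root and its own hard capacity. The algorithm rounds the natural cut-based LP, which answers their question. It extends to choosing $k$ vehicles out of a larger set, and to vehicles that share a root but have arbitrary speeds as well as arbitrary capacities. In contrast, with several roots, two speeds and one common capacity already make the problem hard to approximate within $\log^{2-\varepsilon}n$. All our algorithms rest on one rounding theorem, which turns fractional routes into short trees and preserves exactly the fractional number of clients served by each vehicle.
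\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a fleet of vehicles is parked at several depots and that each client is waiting for one parcel. Every vehicle makes a single trip, and we want the last one to finish as early as possible. Up to a factor of $2$, trips can be replaced by trees, and we arrive at the Min-Max Tree Cover problem of Even et al.~\cite{EvenGKRS04} and Arkin et al.~\cite{ArkinHL06}. Das, Jain and Kumar~\cite{DasJK20} added the requirement that a vehicle carries at most $\lambda$ parcels, and obtained a constant factor approximation.

Their algorithm builds trees of a common size and then decides which vehicle takes which tree. This relies on the vehicles being interchangeable. If the fleet mixes bicycles, vans and trucks, then the right size for a tree depends on who will serve it. A truck must find many clients close together, and since capacities are hard, it cannot leave even a few of them to bicycles that are already full. For $k$-center, the corresponding step from uniform to arbitrary capacities remained open for many years~\cite{KhullerS00,CyganHK12}, even though a center can serve any set of nearby clients. A vehicle must in addition connect its clients by a short tree. In this paper we take this step for tree cover.

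\subsection{Notations and Preliminaries}

Let $G=(V,E)$ be a connected graph with non-negative rational edge lengths $\ell$. We write $\ell(H)$ for the length of a subgraph $H$, $d$ for the shortest path distance, and $\partial U$ for the set of edges leaving $U\subseteq V$. The distance to a set is the distance to its nearest member. For a vector $w$ we write $w(U)=\sum_{v\in U}w_v$.

\begin{definition}
{\bf Heterogeneous Min-Max Tree Cover ($\Het$).} The input consists of $G$, a set $J\subseteq V$ of clients, a set $R$ of vehicles, and an integer $k\le |R|$. Vehicle $i$ has a root $r_i\in V$ and an integer capacity $c_i\ge 0$. A solution chooses at most $k$ vehicles and, for each chosen vehicle $i$, a tree $T_i$ in $G$ containing $r_i$. It assigns every client to a chosen vehicle whose tree contains it, with at most $c_i$ clients assigned to $i$. The cost of the solution is $\max_i\ell(T_i)$, and $\OPT$ is the minimum cost.
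\end{definition}

As in~\cite{DasJK20}, trees may share vertices and edges. Several clients at one location are modelled with edges of length zero. We assume that a solution exists, and we measure distances to a vehicle from its root. The rooted problem of~\cite{DasJK20} is the case $J=V$, $k=|R|$ and $c_i=\lambda$. Their unrooted problem is obtained by placing $k$ vehicles of capacity $\lambda$ at every vertex.

For a guess $\tau>0$ of the optimum, let $\LP(\tau)$ be the following system. Here $y_i$ indicates that vehicle $i$ is chosen, $x_i$ describes its tree, and $z_{iv}$ indicates that it serves $v$.
\begin{align}
\textstyle\sum_{i}z_{iv}&=1 && v\in J, \label{lp:cover}\\
z_i(J)&\le c_iy_i && i\in R,\label{lp:cap}\\
x_i(\partial U)&\ge z_{iv} && i\in R,\ U\subseteq V\setminus\{r_i\},\ v\in U\cap J,\label{lp:cut}\\
\textstyle\sum_e\ell(e)x_{ie}&\le\tau y_i && i\in R,\label{lp:len}\\
z_{iv}&=0 && \text{whenever } d(i,v)>\tau,\label{lp:far}\\
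0\le z_{iv}\le y_i&\le 1,\quad x\ge 0. \label{lp:box}
\end{align}
The system can be solved in polynomial time, since \eqref{lp:cut} is separated by minimum cut computations.

When $k<|R|$, we add the preprocessing that is standard for capacitated $k$-center~\cite{CyganHK12}. Let $H_\tau$ be the bipartite graph joining vehicle $i$ to client $v$ whenever $d(i,v)\le\tau$. The system splits over the components of $H_\tau$. For a component $Q$, let $k_Q$ be the minimum of $\sum_{i\in Q}y_i$, rounded up. We call $\tau$ \emph{admissible} if $\LP(\tau)$ is feasible and $\sum_Qk_Q\le k$. Every $\tau\ge\OPT$ is admissible.

\subsection{Our Contribution}

Our main result allows arbitrary roots and arbitrary capacities, and violates no capacity. All algorithms in this paper are deterministic.

\begin{theorem}\label{thm:main}
There is a polynomial time $O(1)$-approximation algorithm for $\Het$ with $k=|R|$. Whenever $\LP(\tau)$ is feasible, it finds a solution of cost $O(\tau)$. The approximation ratio is unchanged if, in addition, each vehicle has a lower bound on the number of clients it serves, and only a prescribed number of the clients have to be served.
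\end{theorem}

\begin{theorem}\label{thm:select}
There is a polynomial time $O(1)$-approximation algorithm for $\Het$ with arbitrary $k$. Whenever $\tau$ is admissible, it finds a solution of cost $O(\tau)$.
\end{theorem}

These theorems give relaxations with constant integrality gap for all four problems considered in~\cite{DasJK20}: rooted or unrooted, with or without capacities. The existence of such a relaxation was left open there.

We also determine when speeds can be added. In $\Het$ \emph{with speeds}, we have $k=|R|$, vehicle $i$ has a speed $\sigma_i>0$, and the cost of a solution is $\max_i\ell(T_i)/\sigma_i$.

\begin{theorem}\label{thm:speeds}
For $\Het$ with speeds, the following hold.
\begin{enumerate}
\item If all vehicles have the same root, there is a polynomial time $O(1)$-approximation algorithm for arbitrary speeds and capacities.
\item If the roots are arbitrary, then for every fixed $\varepsilon>0$ there is no polynomial time $\log^{2-\varepsilon}n$-approximation algorithm, where $n=|V|$, unless NP has quasi-polynomial time Las Vegas algorithms. This holds even with two speeds and one common capacity.
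\end{enumerate}
\end{theorem}

It is also necessary that capacities are attached to roots. Suppose instead that trees with given capacities may be placed anywhere. Take $m$ locations at mutual distance one, each with $B$ clients, and let the capacities be the numbers of a 3-Partition instance with sum $mB$. A solution of cost zero exists exactly when the partition does, so no finite ratio is possible unless $\mathrm{P}=\mathrm{NP}$.

Our constants are very large (above $10^{10}$), and we have made no effort to reduce them. In particular, we do not improve the known ratios for a common capacity.

\subsection{Related Work}

Without capacities, $4$-approximations are due to Even et al.~\cite{EvenGKRS04} and Arkin et al.~\cite{ArkinHL06}, and Khani and Salavatipour~\cite{KhaniS14} obtained a ratio of $3$ for the unrooted problem. A ratio below $3/2$ is NP-hard~\cite{XuW10}. Guttmann-Beck and Hassin~\cite{GuttmannBH97} gave a $(2k-1)$-approximation for partitioning into $k$ trees of equal size. The work closest to ours is that of Das, Jain and Kumar~\cite{DasJK20}, whose ratio is at most $300$; see also~\cite{XiongLY21}. Xu and Xu~\cite{XuX10} studied min-max path covers with a bound on the number of clients per trip. These papers use one common capacity, and we know of no earlier constant factor approximation for arbitrary capacities.

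G{\o}rtz et al.~\cite{GortzMNR16} gave a constant factor approximation for one depot and arbitrary speeds, and Li~\cite{Li26} recently reduced the ratio to $6$. In their capacitated versions, all vehicles have the same capacity and may return to reload. The first part of Theorem~\ref{thm:speeds} extends the uncapacitated result to arbitrary hard capacities. For the different objective of total length, Zhao and Xiao~\cite{ZhaoX26} recently obtained constant factors with hard depot capacities and a common cable capacity.

For $k$-center with arbitrary capacities, the first constant factor is due to Cygan et al.~\cite{CyganHK12}, and An et al.~\cite{AnBCGMS15} obtained a ratio of $9$. We use the tree rounding theorem of the latter paper in Section~\ref{sec:select}.

\subsection{High Level Ideas and Techniques}

Call the fractional number of clients that a vehicle serves in the LP its \emph{volume}. We want to cut the clients into pieces, each spanned by a short tree, so that every vehicle can collect its volume from a constant number of nearby pieces.

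A first attempt, in the spirit of~\cite{DasJK20}, is to use Garg's algorithm~\cite{Garg05} to extract dense clusters greedily, largest first. Then every vehicle has only $O(s)$ volume in clusters of size at most $s$. But it may still have a cluster's worth of volume at each of logarithmically many sizes, as in the greedy algorithm for set cover. We remove this logarithm in two ways, depending on who serves the cluster in the LP.

A cluster is \emph{heavy} if it is served mostly by vehicles much larger than itself. We regroup the clients of heavy clusters along minimum spanning trees, and give each group entirely to one large vehicle. The difficulty is that clients from clusters of different sizes need vehicles of different sizes. One spanning tree for everything mixes these needs, while one tree for each size charges a vehicle once per size. With a single depot, one could merge consecutive sizes until the number of eligible vehicles doubles. With many depots, the doubling happens at different sizes in different places. Our key tool is a local replacement for doubling (Lemma~\ref{lem:proxy}). It gives each vehicle a \emph{rank} and one \emph{proxy} for each relevant rank up to its own, so that no vehicle is a proxy more than five times. The ranks are the fixed point of a monotone map. A vehicle that takes a group needs room for it, so each vehicle first acquires a private dense \emph{reserve}, which it can trade away.

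The remaining clusters are \emph{light}: a constant fraction of each is served by vehicles not much larger than the cluster. These vehicles can afford a few extra visits. A large vehicle hands its share of a small cluster to the vehicles of a larger one, and takes over some of their share in return. Repeating this along a chain of increasing sizes collects all its small shares in one cluster. Every step is a trade of equal amounts, so no vehicle's volume ever changes.

\section{Min-Max Tree Cover with Arbitrary Capacities}
\label{sec:main}

We first isolate the property of the LP that the rounding uses.

\begin{definition}
A set of clients is \emph{$\tau$-short} if it can be ordered so that the distances between consecutive members add up to at most $\tau$. A vector $w\in\mathbb{R}^J_{\ge0}$ is a \emph{price vector at scale $\tau$} if $w(P)\le1$ for every $\tau$-short set $P$.
\end{definition}

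\begin{definition}
Let $\mu$ be a positive integer. A non-negative rational matrix $z=(z_{iv})_{i\in R,v\in J}$ is a \emph{$(\tau,\mu)$-plan} if
\begin{enumerate}
\item[(P1)] $\sum_iz_{iv}=1$ for every client $v$;
\item[(P2)] $z_{iv}>0$ implies $d(i,v)\le\tau$;
\item[(P3)] $\sum_vw_vz_{iv}\le\mu$ for every vehicle $i$ and every price vector $w$ at scale $\tau$.
\end{enumerate}
The \emph{volume} of vehicle $i$ is $q_i=z_i(J)$.
\end{definition}

\begin{theorem}\label{thm:round}
Given a $(\tau,\mu)$-plan $z$, one can find in polynomial time a tree $T_i$ containing $r_i$ for each vehicle $i$, and a matrix $\hat z\ge0$, such that
\begin{enumerate}
\item $\ell(T_i)=O(\mu^2)\,\tau$, and $\hat z_{iv}>0$ only if $v$ lies in $T_i$;
\item $\sum_i\hat z_{iv}=1$ for every client $v$, and $\hat z_i(J)=q_i$ for every vehicle $i$.
\end{enumerate}
\end{theorem}

We first derive Theorem~\ref{thm:main}. We use the arborescence packing theorem of Bang-Jensen, Frank and Jackson~\cite{BangJensenFJ95}, in the algorithmic form of Post and Swamy~\cite[Theorem~3.1]{PostS15}.

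\begin{theorem}[\cite{BangJensenFJ95,PostS15}]\label{thm:pack}
Consider a digraph with root $r$ and non-negative integer arc weights, in which every other vertex has in-weight at least its out-weight. For any integer $M\ge0$, one can find in polynomial time out-arborescences rooted at $r$, with non-negative integer multiplicities adding up to $M$, such that every arc is used at most as often as its weight, and every vertex $v\ne r$ is covered $\min\{M,\lambda(r,v)\}$ times. Here $\lambda(r,v)$ is the maximum flow value from $r$ to $v$.
\end{theorem}

\begin{lemma}\label{lem:lp}
Let $(x,y,z)$ be a rational solution of $\LP(\tau)$. For each vehicle $i$, one can find in polynomial time trees $F$ containing $r_i$ and weights $\gamma_F\ge0$ with
\[
\sum_F\gamma_F=y_i,\qquad \sum_F\gamma_F\,\ell(F)\le2\tau y_i,\qquad \sum_{F\ni v}\gamma_F\ge z_{iv}\quad\text{for all } v\in J.
\]
Moreover, $\sum_vw_vz_{iv}\le5y_i$ for every price vector $w$ at scale $\tau$.
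\end{lemma}

\begin{proof}
Replace each edge $e$ by two opposite arcs of weight $x_{ie}$. In-weights equal out-weights, and $\lambda(r_i,v)\ge z_{iv}$ for $v\neq r_i$ by~\eqref{lp:cut}. Clear denominators and apply Theorem~\ref{thm:pack} with $M$ equal to the scaled value of $y_i$. The three relations follow, using \eqref{lp:len} and $z_{iv}\le y_i$.

By cutting a walk around $F$, we can split the clients of $F$ into at most $1+2\ell(F)/\tau$ sets that are $\tau$-short. Hence $\sum_vw_vz_{iv}\le\sum_F\gamma_F(1+2\ell(F)/\tau)\le5y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\LP(\tau)$ is feasible, then $z$ is a $(\tau,5)$-plan by Lemma~\ref{lem:lp}. Theorem~\ref{thm:round} gives trees of length $O(\tau)$ and a fractional assignment of the clients to trees containing them, in which $i$ receives $q_i\le c_i$. By the integrality of flows, we can make this assignment integral within the same capacities.

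To choose $\tau$, start with $\ell(E)\ge\OPT$ and halve it as long as the LP stays feasible. If this stops, then $\tau<2\,\OPT$. We also stop once the guarantee $O(\tau)$ falls below the smallest positive edge length, since the rounded solution then has cost zero. This takes polynomially many steps.

Now suppose that $i$ must serve at least $l_i$ clients, and that only $m$ clients need to be served. Replace \eqref{lp:cover} by $\sum_iz_{iv}\le1$, and add $z_i(J)\ge l_i$ and $\sum_iz_i(J)\ge m$. Lemma~\ref{lem:lp} is unaffected. At each client $v$, place a fictitious vehicle that serves the uncovered fraction of $v$. Prices are at most $1$, so we again have a $(\tau,5)$-plan. Apply Theorem~\ref{thm:round} and delete the fictitious vehicles. The real vehicles keep their volumes, so all the bounds hold fractionally, and flow integrality finishes the proof.
\end{proof}

The rest of this section proves Theorem~\ref{thm:round}, in four phases $\calA$, $\calB$, $\calC$ and $\calD$. We scale so that $\tau=1$, omit the scale from our terminology, and discard vehicles of volume zero. We fix
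\[
\delta=\frac1{128\mu},\qquad K=\frac{640\mu}{\delta}=O(\mu^2).
\]
Trees built in the metric $d$ are realized in $G$ by shortest paths.

\subsection{Algorithm $\calA$: Constructing dense clusters}

For a number $s$, call a client $v$ \emph{$s$-heavy} if $\sum_{i:\,q_i\ge Ks}z_{iv}\ge1/2$, and \emph{$s$-light} otherwise. Garg's algorithm~\cite{Garg05} finds in polynomial time a tree on $s$ vertices whose length is at most twice the minimum possible. We run it on the metric induced by a set of clients, as shown in Figure~\ref{fig:A}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.6in}
{\bf Input}: a plan $z$\\
{\bf Output}: a partition of $J$ into heavy and light clusters\\[4pt]
{\bf For} each power of two $s\le|J|$, in decreasing order down to $s=1$\\
\hspace*{1.5em}{\bf For} each type in \{heavy, light\}\\
\hspace*{3em}Let $W$ be the set of unclustered clients that have this type for $s$\\
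\hspace*{3em}{\bf While} Garg's algorithm finds a tree of length at most $2$ on $s$ clients of $W$\\
\hspace*{4.5em}Make these $s$ clients a cluster of this type and remove them from $W$
\end{minipage}}
\caption{Algorithm $\calA$}
\label{fig:A}
\end{figure}

Every client is clustered by the end of stage $s=1$. Let $g(v)$ be the size of the cluster containing $v$. We write $\{g\le s\}$ for the set of clients with $g(v)\le s$, and similarly for other inequalities.

\begin{lemma}\label{lem:tail}
For every real $s>0$, a short set contains at most $4s$ clients of $\{g\le s\}$. Consequently, $z_i(\{g\le s\})\le4\mu s$ for every vehicle $i$.
\end{lemma}

\begin{proof}
There is nothing to prove for $s<1$. Otherwise, let $s'$ be the power of two in $(s,2s]$. If $s'>|J|$, the bound is trivial. If not, the clients of $\{g\le s\}$ are those left unclustered after stage $s'$. At that time no short set contains $s'$ unclustered clients of one type, since they would span a tree of length at most $1$ and the loop would have continued. So a short set contains fewer than $2s'\le4s$ of these clients. The indicator vector of $\{g\le s\}$ divided by $4s$ is therefore a price vector, and (P3) gives the second claim.
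\end{proof}

\subsection{Algorithm $\calB$: Covering heavy clusters with proxies}

Let $Y$ be the union of the heavy clusters. Say that vehicle $i$ \emph{sponsors} $v\in Y$ if $z_{iv}>0$ and $q_i\ge Kg(v)$. By the definition of a heavy cluster, the sponsors of $v$ together serve at least half of $v$. The goal of this phase is the following.

\begin{lemma}\label{lem:groups}
One can partition $Y$ into \emph{groups}, each contained in a tree of length at most $2$, and give each group $S$ an \emph{owner} $p(S)\in R$, such that
\begin{enumerate}
\item $d(p(S),S)\le5$, and $q_{p(S)}\ge Kg(v)$ for all $v\in S$;
\item every vehicle $p$ owns at most $20\mu$ groups, which contain at most $\delta q_p/2$ clients in total.
\end{enumerate}
\end{lemma}

We need two tools. The first combines the tree splitting of~\cite{EvenGKRS04} with Bird's rule for sharing the cost of a spanning tree~\cite{Bird76}.

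\begin{lemma}\label{lem:bird}
For any $W\subseteq J$, one can compute a partition of $W$ and a vector $w\ge0$ supported on $W$, such that $w/2$ is a price vector, and every part $S$ has $w(S)\ge1$ and is contained in a tree of length at most $2$.
\end{lemma}

\begin{proof}
Take the complete graph on $W$ with lengths $d$, and add a vertex $o$ joined to all of $W$ by edges of length $1$. Root a minimum spanning tree at $o$, and let $w_v$ be the length of the edge from $v$ to its parent. Then $w_v\le1$, since $v$ could be joined to $o$ instead.

Let $P\subseteq W$ be short. Delete the parent edges of the vertices of $P$. Add a path of length at most $1$ through $P$ and one edge from $P$ to $o$. The result is connected, because following parent edges leads every vertex to $P$ or to $o$. By minimality, $w(P)\le2$. Subsets of short sets are short, so $w/2$ is a price vector.

To form the parts, repeatedly take a deepest vertex $v\ne o$ whose remaining subtree has weight at least $1$ under $w$. It exists as long as a client remains, since the children of $o$ have weight $1$. The subtree of each child of $v$ has weight less than $1$. If these subtrees have total weight at least $1$, remove a minimal collection of them with this property. Otherwise remove the whole subtree of $v$. In both cases the removed set $S$ has $1\le w(S)<2$. Its parent edges, without a possible edge to $o$, form a tree of length less than $2$ that contains $S$.
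\end{proof}

The second tool is the local replacement for doubling. Call vehicles $i$ and $u$ \emph{neighbours} if $d(i,u)\le4$; every vehicle is its own neighbour. Given integer \emph{ranks} $a_i\ge0$, a \emph{request} is a pair $(i,t)$ with $t\in\{0,1,\dots,a_i\}$.

\begin{lemma}\label{lem:proxy}
One can compute in polynomial time ranks $a$, and assign a vehicle called a \emph{proxy} to some of the requests, such that
\begin{enumerate}
\item every vehicle is the proxy of at most five requests;
\item if $u$ is a neighbour of $i$ and $a_u\le t\le a_i$, then $(i,t)$ has a proxy $p$, where $p$ is a neighbour of $i$ and $q_p\ge q_u$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.6in}
{\bf Input}: ranks $a$\\
{\bf Output}: new ranks $a'=\Scan(a)$ and an assignment of proxies\\[4pt]
List the requests $(i,t)$ by decreasing $t$, breaking ties by a fixed order of the vehicles\\
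{\bf For} each vehicle $u$, in a fixed order of non-increasing volume\\
\hspace*{1.5em}Say that $u$ \emph{sees} $(i,t)$ if it is still in the list and $i$ is a neighbour of $u$\\
\hspace*{1.5em}Make $u$ the proxy of the first five requests it sees (all of them, if there are fewer)\\
\hspace*{1.5em}Delete these requests from the list\\
\hspace*{1.5em}{\bf If} $u$ sees no further request {\bf Then} $a'_u\leftarrow0$\\
\hspace*{1.5em}{\bf Else} $a'_u\leftarrow t+1$, where $(i,t)$ is the first request that $u$ still sees
\end{minipage}}
\caption{Procedure $\Scan$}
\label{fig:scan}
\end{figure}

\begin{proof}
Consider the procedure in Figure~\ref{fig:scan}. Suppose that $\Scan(a)=a$. After the turn of $u$, every request $(i,t)$ that $u$ still sees has $t<a_u$. So if $i$ is a neighbour of $u$ and $a_u\le t\le a_i$, then $(i,t)$ has been taken by $u$ or by an earlier vehicle. Its proxy is a neighbour of $i$ with volume at least $q_u$. It therefore suffices to find a fixed point.

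\emph{The map is monotone.} Let $a\le b$ coordinatewise, and run the procedure on both inputs. We claim that the list for $a$ is always contained in the list for $b$. This is true at the start. If a request survives the turn of $u$ in the run on $a$, then either $u$ does not see it, or $u$ sees five requests before it. The same is then true in the run on $b$, which proves the claim. It follows that $\Scan(a)\le\Scan(b)$.

\emph{The ranks stay bounded.} Let $\Phi(a)=\sum_i2^{a_i}$, and give the request $(i,t)$ weight $2^t$. The total weight of all requests is less than $2\Phi(a)$. A vehicle with $a'_u\ge1$ takes five requests of weight at least $2^{a'_u-1}$ each, and no request is taken twice. Hence
\[
\frac52\sum_{u:\,a'_u\ge1}2^{a'_u}\le2\Phi(a),\qquad\text{and so}\qquad\Phi(a')\le\frac45\,\Phi(a)+|R|.
\]

Now iterate $\Scan$ starting from $a=0$. By monotonicity the iterates are non-decreasing, and by induction they satisfy $\Phi\le5|R|$. All ranks are thus at most $\log_2(5|R|)$, and we reach a fixed point after $O(|R|\log(5|R|))$ iterations.
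\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Compute the ranks and proxies of Lemma~\ref{lem:proxy}. Let $Y_t$ be the set of clients in $Y$ for which the minimum rank of a sponsor is $t$. Apply Lemma~\ref{lem:bird} to each non-empty $Y_t$, obtaining groups and a vector $w^t$.

Fix a group $S\subseteq Y_t$. Let $v^*$ maximize $g$ on $S$, and let $u$ be a sponsor of $v^*$ with $a_u=t$. Consider any sponsor $i$ of any $v\in S$. We have $a_i\ge t$ and $d(i,u)\le1+2+1=4$. By Lemma~\ref{lem:proxy}, the request $(i,t)$ has a proxy $p$ with $q_p\ge q_u\ge Kg(v^*)$ and $d(p,v)\le5$. Thus $p$ satisfies the first condition for being the owner of $S$.

For each such pair $(i,v)$, assign a fraction $2w^t_vz_{iv}$ of $S$ to the proxy of $(i,t)$. The group is assigned to a total extent of at least $w^t(S)\ge1$. Over all groups in $Y_t$, the request $(i,t)$ accounts for at most $2\sum_vw^t_vz_{iv}\le4\mu$, by (P3). Each vehicle is the proxy of at most five requests, so it receives at most $20\mu$. By flow integrality, we can choose owners that satisfy the first condition and own at most $20\mu$ groups each.

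Finally, a walk around a tree of length at most $2$ splits $S$ into four short sets. By Lemma~\ref{lem:tail}, $|S|\le16g(v^*)\le16q_{p(S)}/K$. So the groups of $p$ contain at most $320\mu q_p/K=\delta q_p/2$ clients.
\end{proof}

\subsection{Algorithm $\calC$: Making room for the groups}

The owner of a group has to give up an equal amount of other work. For this purpose, vehicle $i$ will acquire a reserve of size $b_i=\delta q_i$ inside a single cluster.

\begin{lemma}\label{lem:home}
One can find for each vehicle $i$ a cluster $C_i$ such that $z_i(C_i)>0$ and $z_i(\{g\ge|C_i|\})\ge q_i/2$, and such that $\sum_{i:\,C_i=C}b_i\le|C|/4$ for every cluster $C$.
\end{lemma}

\begin{proof}
Let $m_i$ be the smallest $s$ with $z_i(\{g\le s\})\ge q_i/2$, so that also $z_i(\{g\ge m_i\})\ge q_i/2$. Call a cluster $C$ \emph{eligible} for $i$ if $z_i(C)>0$ and $8b_i\le|C|\le m_i$. By Lemma~\ref{lem:tail}, $z_i(\{g<8b_i\})\le32\mu b_i=q_i/4$. So $i$ has volume at least $q_i/4$ in its eligible clusters.

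View $i$ as a job of size $b_i$, and spread it over its eligible clusters in proportion to $z_i(C)$. A cluster $C$ receives a total size of at most $\sum_i4\delta z_i(C)=4\delta|C|\le|C|/8$. The rounding theorem of Lenstra, Shmoys and Tardos~\cite{LenstraST90} gives an integral assignment within the support, in which the total at each cluster grows by at most the size of one eligible job. This size is at most $|C|/8$.
\end{proof}

From now on we treat clients as divisible. An \emph{item} is a non-zero vector $I\in[0,1]^J$, and its size is $|I|=\sum_vI_v$. For a cluster $C$, put $\theta_C=\sum_{i:\,C_i=C}b_i/|C|\le1/4$. The \emph{residue} of a client $v\in C$ is a $1-\theta_C$ fraction of $v$. We use three kinds of items:
\begin{itemize}
\item for each vehicle $i$, the \emph{reserve} $B_i$, which is a $b_i/|C_i|$ fraction of every client in $C_i$;
\item for each light cluster $C$, the item $L_C$ consisting of the residues of its clients;
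\item for each group, the item consisting of the residues of its clients.
\end{itemize}
The first two kinds are called \emph{ordinary}. The items add up to the all-ones vector, and the support of each lies in a tree of length at most $2$. We write $d(i,I)$ for the distance from $i$ to the support of $I$. An \emph{allocation} specifies amounts $f(i,I)\ge0$ with $\sum_if(i,I)=|I|$; we say that $i$ \emph{holds} $f(i,I)$ of $I$.

\begin{lemma}\label{lem:trade}
One can find an allocation $f$ in which every vehicle $i$ holds $q_i$ in total, every group item is held entirely by its owner, and the following are true for the ordinary items.
\begin{enumerate}
\item[(a)] If $f(i,I)>0$, then $d(i,I)\le13$.
\item[(b)] For every $s>0$, each vehicle holds at most $7\mu s$ in items of size at most $s$.
\item[(c)] At least a third of each item $I$ is held by vehicles $i$ with $q_i\le2K|I|$.
\end{enumerate}
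\end{lemma}

\begin{proof}
Initially, vehicle $j$ holds a $z_{jv}$ fraction of every part of client $v$, whether that part is the residue or lies in a reserve. Give this holding the \emph{label} $g(v)$. We only make trades of equal amounts, and what a vehicle receives in a trade inherits the label of what it gives up. So at all times, vehicle $j$ holds $q_j$ in total, and by Lemma~\ref{lem:tail} it holds at most $4\mu s$ with label at most $s$. A vehicle may trade with itself.

\emph{First round.} Every vehicle $i$ buys all of $B_i$ from its initial holders. It pays with its own initial holdings of residues in $\{g\ge|C_i|\}$, giving up the same fraction of each. These holdings amount to at least $\frac34\cdot\frac{q_i}2$ by Lemma~\ref{lem:home}, so the fraction is at most $8\delta/3\le1/48$. Different trades involve disjoint parts of the initial holdings, so they can be made simultaneously.

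Suppose that $j$ receives part of the residue of $v$ from $i$. The label of this holding is $|C_i|\le g(v)$. Both $i$ and $j$ are within distance $1$ of $C_i$, and $d(i,v)\le1$, so $d(j,v)\le5$. Hence, after this round, every holding of the residue of a client $v$ has label at most $g(v)$, and its holder is within distance $5$ of $v$.

\emph{Second round.} Every vehicle $p$ buys the residues in the groups it owns, and pays with parts of $B_p$. By Lemma~\ref{lem:groups}, it keeps at least half of $B_p$. Suppose that $j$ receives part of $B_p$ in return for part of the residue of $v$. The label of this holding is at most $g(v)\le q_p/K\le|B_p|$. Moreover,
\[
d(j,B_p)\le d(j,v)+d(v,p)+d(p,C_p)\le5+7+1=13.
\]
This proves (a).

For (b), recall that $|L_C|\ge3|C|/4$. Apart from what a vehicle holds of its own reserve, every holding in an ordinary item $I$ therefore has label at most $4|I|/3$. So a vehicle holds at most $s+4\mu\cdot4s/3\le7\mu s$ in ordinary items of size at most $s$.

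For (c), vehicle $i$ holds at least half of $B_i$, and $q_i=|B_i|/\delta\le K|B_i|$. If $C$ is light, then the vehicles with $q_i<K|C|\le2K|L_C|$ initially hold at least half of $L_C$. They give up at most $1/48$ of this in the first round and nothing in the second, so they keep more than a third of $L_C$.
\end{proof}

\subsection{Algorithm $\calD$: Converting the allocation to short trees}

We set the group items aside and work with the ordinary items only. The \emph{load} of vehicle $i$ in an allocation $f$ is $\sum_If(i,I)/|I|$. We first make the loads bounded, and then the number of items per vehicle.

Call $f'$ a \emph{local modification} of $f$ if every vehicle holds the same total in both, and $f'(u,I)>0$ implies that $u$ and $I$ are joined by a path of at most three edges in the support graph of $f$. Items have diameter at most $2$. So if all pairs in the support of $f$ are within distance $\rho$, then all pairs in the support of $f'$ are within distance $3\rho+2$.

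\begin{lemma}\label{lem:shift}
Let $f$ be an allocation in which each vehicle $i$ holds at most $q_i$ in total, and at most $\alpha s$ in items of size at most $s$, for every $s>0$. Suppose that at least a third of every item $I$ is held by vehicles with $q_i\le\beta|I|$. Then one can find a local modification of $f$ in which every load is at most $14\alpha+11\beta$.
\end{lemma}

\begin{proof}
In each item $I$, \emph{mark} holdings of total exactly $|I|/3$ that belong to vehicles with $q_i\le\beta|I|$. The marked holdings of any one vehicle have load at most $\beta$.

For an integer $j$, say that $I$ has \emph{class} $j$ if $2^j\le|I|<2^{j+1}$. The \emph{bundle} $(i,j)$ consists of the unmarked holdings of $i$ in class $j$, together with a share of the marked holdings: if $i$ holds a fraction $\phi$ of the unmarked part of an item of class $j$, then the bundle contains a fraction $\phi$ of each marked holding in that item. The bundles partition the holdings.

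Fix $i$, and let $e_j\le2\alpha2^j$ be the unmarked amount in bundle $(i,j)$. The marked amount in this bundle is $e_j/2$. Divide the non-empty bundles of $i$ into \emph{chains}, according to $j\bmod3$ and the number $\eta\in\{2\alpha,\alpha,\alpha/2,\dots\}$ for which $\eta/2<e_j2^{-j}\le\eta$. Consider one chain, with classes $j_1<\dots<j_m$. Put $D_0=0$ and $D_l=e_{j_1}+\dots+e_{j_l}$. Consecutive classes in the chain differ by at least $3$, so
\begin{equation}\label{eq:chain}
D_l\le\frac87\,\eta2^{j_l}\qquad\text{and}\qquad D_{l-1}\le\frac17\,\eta2^{j_l}\le\frac{e_{j_l}}2.
\end{equation}

Vehicle $i$ releases all its unmarked holdings in the chain. The holders of the marked part of the $l$-th bundle release $D_{l-1}$ in total, in proportion to their marked holdings; this is possible by~\eqref{eq:chain}. The amount released in the $l$-th bundle is then $D_l$. For $l<m$, it is taken by the holders of the marked part of bundle $l+1$, in the same proportions in which they released. For $l=m$, it is taken by $i$. Everyone takes as much as they released. All items in the chain are adjacent to $i$ in the support graph, so doing this for all chains of all vehicles gives a local modification.

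By~\eqref{eq:chain}, the part released in any one bundle has load at most $8\eta/7$. Summing over the chains of $i$, what $i$ takes from their last bundles has load at most $3\cdot\frac87\cdot4\alpha\le14\alpha$.

Now consider a marked holding of amount $h$ in an item $I$, lying in a bundle of class $j$. It forms a fraction $2h/e_j\le4h/(\eta2^j)$ of the marked part of that bundle. What its holder takes on its account therefore has load at most
\[
\frac{4h}{\eta2^j}\cdot\frac{8\eta}7\le\frac{64}7\cdot\frac h{|I|}\le\frac{10h}{|I|}.
\]
Summed over the marked holdings of a vehicle, this is at most $10\beta$. What it keeps of its marked holdings has load at most $\beta$, and it keeps no unmarked holding.
\end{proof}

\begin{lemma}\label{lem:sparse}
Given an allocation in which every load is at most $\Lambda$, one can find a local modification in which every vehicle holds parts of at most $2\Lambda+5$ items.
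\end{lemma}

\begin{proof}
Consider the polytope of allocations that are supported within the given support, give each vehicle its given total, and have loads at most $\Lambda$. Besides non-negativity, it has one constraint for each item and two for each vehicle. Compute a vertex $f$. The columns of its positive variables are linearly independent, so they can be matched to distinct constraints in which they appear. In other words, we can charge each edge of the support graph of $f$ to one of its ends, so that each item is charged at most once and each vehicle at most twice.

Fix a vehicle $i$. List the items $I$ for which the edge $(i,I)$ is charged to $I$ as $I_1,\dots,I_m$, in non-decreasing order of size, and put $e_l=f(i,I_l)$. We cut this list into \emph{runs}. Let $D_1=e_1$. If $D_l+e_{l+1}\le|I_{l+1}|$, continue the current run and put $D_{l+1}=D_l+e_{l+1}$. Otherwise, start a new run and put $D_{l+1}=e_{l+1}$.

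Vehicle $i$ releases its holdings in all the listed items. Whenever $I_l$ and $I_{l+1}$ are in the same run, the other holders of $I_{l+1}$ release $D_l$ of that item and take the same amounts of $I_l$. This is possible because they hold $|I_{l+1}|-e_{l+1}\ge D_l$. If $I_l$ is the last item of a run, then $i$ takes $D_l$ of it. Exactly $D_l$ of each $I_l$ is released and taken, and every vehicle keeps its total. An item lies in at most one list, so we can do this for all vehicles simultaneously. The result is a local modification.

Suppose that a run begins at $I_h$ and ends at $I_l$ with $l<m$. Since the sizes are non-decreasing,
\[
\sum_{t=h}^{l+1}\frac{e_t}{|I_t|}\ge\frac{D_l+e_{l+1}}{|I_{l+1}|}>1.
\]
Each term of the load of $i$ occurs in at most two such sums, so $i$ has at most $2\Lambda+1$ runs. It ends up with one item for each run, and at most two items for each of the edges charged to $i$.
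\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take the allocation of Lemma~\ref{lem:trade}. Apply Lemma~\ref{lem:shift} to its ordinary items with $\alpha=7\mu$ and $\beta=2K$. Then apply Lemma~\ref{lem:sparse} with $\Lambda=98\mu+22K=O(\mu^2)$. The distance bound grows from $13$ to $41$ and then to $125$.

Let $f$ be the resulting allocation, with the group items included again. Vehicle $i$ holds exactly $q_i$, in at most $2\Lambda+5+20\mu$ items. Each of these items is within distance $125$ of $r_i$ and lies in a tree of length at most $2$. Joining these trees to $r_i$ gives a connected subgraph of length at most $127(2\Lambda+5+20\mu)=O(\mu^2)$. Let $T_i$ be a spanning tree of it, and put $\hat z_{iv}=\sum_If(i,I)\,I_v/|I|$. Since the items add up to the all-ones vector, $\hat z$ has the required properties. There are at most $|R|+|J|$ items, and every step above takes polynomial time.
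\end{proof}

\section{Extension to Choosing the Vehicles}
\label{sec:select}

We now prove Theorem~\ref{thm:select}. The task is to choose the vehicles in such a way that they still carry a plan. We use the following result on tree instances, due to An et al.

\begin{theorem}[\cite{AnBCGMS15}]\label{thm:transfer}
Consider a rooted tree whose nodes have integer capacities $c_u\ge0$ and values $y_u\in(0,1]$, such that $y_u=1$ at every non-leaf and $\sum_uy_u$ is an integer. One can find in polynomial time a set $S$ of $\sum_uy_u$ nodes such that, for every node set $U$, the nodes of $S$ within two edges of $U$ have total capacity at least $\sum_{u\in U}c_uy_u$.
\end{theorem}

\begin{lemma}\label{lem:select}
Suppose that $H_\tau$ is connected and that $(x,y,z)$ solves $\LP(\tau)$. One can find in polynomial time a set of at most $\lceil y(R)\rceil$ vehicles and a $(55\tau,40)$-plan on them, in which no volume exceeds the corresponding capacity.
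\end{lemma}

\begin{proof}
Scale so that $\tau=1$. Raise some of the $y_i$, keeping them at most $1$, until $y(R)$ reaches its ceiling. The solution stays feasible. By~\eqref{lp:cap} and Lemma~\ref{lem:lp}, for every vehicle $i$ and every price vector $w$ at scale $1$,
\begin{equation}\label{eq:inv}
z_i(J)\le c_iy_i\qquad\text{and}\qquad\sum_vw_vz_{iv}\le5y_i.
\end{equation}

\emph{Blocks.} Following~\cite{KhullerS00}, choose a maximal set of clients, called centers, whose neighbourhoods in $H_1$ are pairwise disjoint. By maximality, every vehicle is within distance $3$ of a center. Partition the vehicles into blocks, one for each center, so that each block contains the neighbourhood of its center and lies within distance $3$ of it. Every block $F$ has $y(F)\ge1$, by~\eqref{lp:cover}, \eqref{lp:far} and~\eqref{lp:box}.

If two vehicles have a common neighbour in $H_1$, their centers are within distance $8$. So the graph that joins centers at distance at most $8$ is connected. As in~\cite{DasJK20}, we use the fact that the cube of a connected graph has a Hamiltonian path, which can be found in polynomial time~\cite{Karaganis68}. This orders the blocks so that consecutive centers are within distance $24$.

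\emph{Rounding within a block.} List the vehicles of a block $F$ as $i_1,i_2,\dots$ by non-increasing capacity. Lay out intervals of lengths $y_{i_1},y_{i_2},\dots$ consecutively on $[0,y(F))$. Let $\phi_{st}$ be the length of the overlap of the $s$-th interval with $[t-1,t)$. Summing over those $s$ with $\phi_{st}>0$, define
\[
y'_{i_t}=\sum_s\phi_{st},\qquad z'_{i_t}=\sum_s\frac{\phi_{st}}{y_{i_s}}\,z_{i_s}.
\]
Since $y\le1$, we have $\phi_{st}>0$ only for $t\le s$, in which case $c_{i_t}\ge c_{i_s}$. Hence $(y',z')$ satisfies~\eqref{eq:inv}, and $z'$ still covers every client exactly once. In each block, the first vehicle has $y'=1$, and at most one vehicle has a fractional value.

\emph{Rounding across blocks.} Join the first vehicles of consecutive blocks into a path, and root it at one end. Attach the fractional vehicle of each block, if there is one, as a leaf to the first vehicle of that block. All vehicles outside this tree have $y'\in\{0,1\}$, so Theorem~\ref{thm:transfer} applies to the tree and gives a set $S$. We choose $S$ together with the vehicles outside the tree that have $y'=1$. These are $y(R)$ vehicles in total, and those outside the tree keep their rows of $z'$.

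By the max-flow min-cut theorem, each node $u$ of the tree can send $c_uy'_u$ units to nodes of $S$ within two edges, so that each $s\in S$ receives at most $c_s$. Split the row $z'_u$ among these nodes in the same proportions. (If $c_u=0$, the row is zero.) By~\eqref{eq:inv}, the volume of $s$ is at most $c_s$. At most eight nodes lie within two edges of $s$, so its row has price at most $40$ under every price vector at scale $1$. This includes all price vectors at scale $55$. Finally, a client served by $s$ was originally served by a vehicle at most two blocks away, so its distance from $s$ is at most $1+3+48+3=55$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Let $\tau$ be admissible. In each component $Q$ of $H_\tau$ that contains a client, apply Lemma~\ref{lem:select} to a solution minimizing $\sum_{i\in Q}y_i$. This chooses at most $\sum_Qk_Q\le k$ vehicles. Theorem~\ref{thm:round} and flow integrality then give a solution of cost $O(\tau)$. We search for $\tau$ as in the proof of Theorem~\ref{thm:main}, testing admissibility in place of feasibility.
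\end{proof}

\section{Extension to Non-Uniform Speeds}
\label{sec:speeds}

For a common root, we divide the clients into distance levels, as in~\cite{GortzMNR16}. Theorem~\ref{thm:round} preserves volumes exactly, even when they are not integers, so the levels can be rounded independently.

\begin{proof}[Proof of Theorem~\ref{thm:speeds}, part 1]
Let $r$ be the root. Use $\LP(\tau)$ with $y_i=1$, and with $\tau\sigma_i$ in place of $\tau$ in \eqref{lp:len} and~\eqref{lp:far}. By the same halving search as before, it suffices to round a feasible solution to one of cost $O(\tau)$. Clients at distance zero from $r$ can be added to every tree for free, and they keep their fractional assignment. For an integer $h$, let $J_h=\{v\in J:2^{h-1}<d(r,v)\le2^h\}$.

Fix a vehicle $i$. Lemma~\ref{lem:lp} gives trees $F$ with $\sum_F\gamma_F=1$ and $\sum_F\gamma_F\ell(F)\le2\tau\sigma_i$. Walk around one such tree at unit speed, starting from $r$; this takes time $2\ell(F)$. For each $h$, divide the clients of $F$ in $J_h$ into pieces as follows. Whenever the walk reaches, at some time $t$, a client of $J_h$ that is not yet in a piece, form a piece from all such clients visited during $[t,t+2^h]$. Each piece is $2^h$-short. Let $n_h(F)$ be the number of pieces.

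Charge a piece that starts at time $t$ to the interval $[t-2^{h-2},t]$. Since $t>2^{h-1}$, this interval is part of the walk. Throughout it, the distance of the walk from $r$ lies strictly between $2^{h-2}$ and $2^{h+1}$. The intervals for a fixed $h$ are disjoint, and each moment can be charged for at most three values of $h$. Therefore $\sum_hn_h(F)2^{h-2}\le6\ell(F)$.

For each $h$ with $z_i(J_h)>0$, put $m_{ih}=\lceil\sum_F\gamma_Fn_h(F)\rceil$, which lies between $1$ and $|J|$. Every such $h$ has $2^h<2\tau\sigma_i$ by~\eqref{lp:far}, so
\[
\sum_hm_{ih}2^h\le24\sum_F\gamma_F\ell(F)+4\tau\sigma_i\le52\tau\sigma_i.
\]
Moreover, $\sum_{v\in J_h}w_vz_{iv}\le m_{ih}$ for every price vector $w$ on $J_h$ at scale $2^h$. So if we replace each vehicle $i$ by $m_{ih}$ copies that serve $z_{iv}/m_{ih}$ of every $v\in J_h$, we obtain a $(2^h,1)$-plan for $J_h$.

Apply Theorem~\ref{thm:round} to each non-empty level, and give $i$ the union of the trees of all its copies. This union is connected through $r$ and has length $O(\sum_hm_{ih}2^h)=O(\tau\sigma_i)$. The volume of $i$ is still $z_i(J)\le c_i$, and flow integrality gives the assignment.
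\end{proof}

With many roots, a line of slow vehicles can pass one excess client along for an arbitrary distance. A fast vehicle may then pick up the excess anywhere on the line. This encodes Group Steiner Tree, where we seek a shortest tree that contains a given root and meets each of several given vertex sets. Halperin and Krauthgamer~\cite{HalperinK03} proved that, for every fixed $\varepsilon>0$, this problem has no polynomial time approximation within the $(2-\varepsilon)$-th power of the logarithm of the input size, unless NP has quasi-polynomial time Las Vegas algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:speeds}, part 2]
Take an instance of Group Steiner Tree with root $r$, with $\lambda$ sets, and with positive optimum. By trying powers of two, we may assume that we know a number $L$ between the optimum and twice the optimum. Delete the edges longer than $L$. In each set, replace every vertex by a new pendant \emph{terminal}, attached to that vertex by an edge of length zero. Call the resulting graph $H$, and let $N$ be its number of edges. Replace each length $\ell(e)$ by $\lfloor N\ell(e)/L\rfloor+1$. Now all edges of $H$ have length at least $1$, and the optimum is at most $2N$. A tree of new length at most $2N\beta$ has old length at most $2\beta L$.

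For each set, order its terminals and join consecutive ones by a new path, called a \emph{link}, of $N^3$ edges of length $1/N$. The links of the set form a \emph{line} $u_0,u_1,\dots,u_M$. Put one client at $u_0$. At each of $u_1,\dots,u_M$, put $\lambda$ clients and a slow vehicle of speed $1/N$. Finally, put one fast vehicle of speed $2N$ at $r$. All capacities are $\lambda$, and the instance has size polynomial in $N$.

There is a solution of cost at most $1$. The fast vehicle uses an optimal group Steiner tree and serves one client on each line, say at the terminal $u_t$. For $1\le j\le t$, the slow vehicle at $u_j$ serves one client at $u_{j-1}$ and $\lambda-1$ clients at $u_j$. For $j>t$, it serves the $\lambda$ clients at $u_j$.

Conversely, consider a solution of cost $\beta<N/2$. No slow vehicle can use an edge of $H$, so each stays on its own line. A line has $M\lambda+1$ clients and its slow vehicles have total capacity $M\lambda$. Hence the fast tree reaches every line. It has length at most $2N\beta<N^2$, so it contains no complete link. Its path from $r$ to the first vertex of any line therefore lies in $H$ and ends at a terminal of that line. Together, these paths form a group Steiner tree of new length at most $2N\beta$.

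A $\log^{2-\varepsilon}n$-approximation returns a solution with $\beta=O(\log^{2-\varepsilon}N)$. This is less than $N/2$ unless $N$ is bounded, in which case we use exhaustive search. We obtain an $O(\log^{2-\varepsilon}N)$-approximation for Group Steiner Tree, and the claim follows from~\cite{HalperinK03} applied with $\varepsilon/2$.
\end{proof}

\section{Conclusion}

We have shown that Min-Max Tree Cover remains approximable within a constant factor when every vehicle has its own root and its own hard capacity, and that the natural LP certifies this. Arbitrary speeds can be added for a common root, but not for arbitrary roots.

The most immediate question is whether a small constant is possible for arbitrary capacities. Our large ratio comes mainly from the separation $K$ between the size of a heavy cluster and the volumes of its sponsors, which the reserves make necessary. A second question is whether outliers can be combined with choosing $k$ vehicles. We handle each separately, but the blocks in Section~\ref{sec:select} rely on every client being fully covered.

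\end{document}
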